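\documentclass[12pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\set}[2]{\{#1 : #2\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Full and Elastic Maximal Subsemigroups of Infinite Symmetric Inverse Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_X$ be the monoid of partial bijections of an infinite set $X$. We classify the maximal subsemigroups and maximal inverse subsemigroups of $I_X$ above any permutation group that induces the whole symmetric group on some moiety. They correspond to self-similar families of subsets of $X$. For countable $X$, we classify all the other analytic maximal (inverse) subsemigroups in terms of $\Sym(X)$, and we determine the maximal inverse subsemigroups above every analytic maximal subgroup. Under the continuum hypothesis the former classification fails for non-analytic semigroups. We also answer three questions of East, Mitchell, and P\'eresse about $X^X$.
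\end{abstract}

\section{Introduction}

A subsemigroup is \emph{maximal} if it is proper and lies in no other proper subsemigroup. Maximal inverse subsemigroups and maximal subgroups are defined in the same way. We study these for the \emph{symmetric inverse monoid} $I_X$ of all bijections between subsets of a set $X$. When $X$ is finite, the problem reduces to group theory: all but one of the maximal subsemigroups of $I_X$ are obtained by adding the non-permutations to a maximal subgroup of $\Sym(X)$.

For infinite $X$, many maximal subgroups of $\Sym(X)$ are known, but there is no complete list; see \cite{BST,Brazil,MN}. Gavrilov \cite{Gav} and Pinsker \cite{Pin} found the maximal subsemigroups of the full transformation semigroup $X^X$ that contain $\Sym(X)$. East, Mitchell, and P\'eresse \cite{EMP} did the same for pointwise stabilisers of finite sets, stabilisers of ultrafilters, and stabilisers of finite partitions into moieties. (A \emph{moiety} is a set $Y\subseteq X$ with $|Y|=|X\setminus Y|$.) The closest work to ours is that of Hampenberg and P\'eresse \cite{HP}, see also \cite{Ham}, who classified the maximal (inverse) subsemigroups of $I_X$ above each of these four kinds of group.

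Each of these groups is \emph{full on a moiety}: there is a moiety $Y$ such that every permutation of $Y$ extends to an element of the group. Under this hypothesis, \cite[Theorem 2.7]{HP} gives a test for whether a proposed list of maximal subsemigroups is complete. The lists are then found and tested separately in the four cases.

In this paper we produce the list for every group that is full on a moiety (Theorem \ref{thm:full}). For an upward closed family $\U$ of subsets of $X$, put
\begin{equation}\label{eq:MU}
\begin{aligned}
M_\U&=\set{f\in I_X}{Af\in\U\text{ whenever }A\in\U\text{ and }A\subseteq\dom f},\\
N_\U&=M_\U\cap M_\U^{-1}.
\end{aligned}
\end{equation}
The maximal subsemigroups above such a group are the semigroups $M_\U$ and $M_\U^{-1}$, where $\U$ is invariant under the group and is \emph{self-similar} in the sense of Section \ref{sec:full}. The maximal inverse subsemigroups are described similarly using $N_\U$. We list the families explicitly in two cases not covered by \cite{HP}: the stabiliser of any infinite, coinfinite subset (Theorem \ref{thm:subset}), and the stabiliser of a partition into finite blocks of equal size (Theorem \ref{thm:blocks}). Related constructions from subsets and ideals occur in the study of Baer--Levi semigroups \cite{Hot,LW} and of clones \cite{BGHP}, as well as in \cite{Brazil,EMP}.

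We then drop the hypothesis on the group. The maximal (inverse) subsemigroups not covered by Theorem \ref{thm:full} will be called \emph{elastic}. For countable $X$ we prove that the analytic ones, and so the Borel ones, are precisely those obtained by gluing together restrictions of elements of certain maximal submonoids of $\Sym(X)$ (Theorem \ref{thm:analytic}). We also prove that an analytic maximal subgroup is either full on a moiety or transitive on moieties, and in both cases we find all the maximal inverse subsemigroups above it (Theorem \ref{thm:groups}). The second case does occur: the permutations of $\N$ that avoid some finite pattern form a maximal subgroup with only two double cosets (Theorem \ref{thm:pattern}).

We do not classify the non-analytic elastic maximal subsemigroups. The continuum hypothesis implies that the classification does not extend to them, since it yields one whose only permutations are the finitary ones (Theorem \ref{thm:CH}). We do not know whether a counterexample exists in ZFC. Finally, Theorem \ref{thm:XX} answers the three questions posed in the introduction of \cite{EMP}.

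\section{Preliminaries}

\subsection{Notation}

We work in ZFC. Throughout, $X$ is infinite and $\kappa=|X|$. A set is \emph{large} if it has cardinality $\kappa$, and \emph{small} if it has smaller cardinality. Maps are composed from left to right and are identified with sets of pairs. Thus $f\subseteq g$ means that $f$ is a restriction of $g$, and $|f|=|\dom f|$. An element of $I_X$ is \emph{total} if its domain is $X$, and \emph{surjective} if its image is $X$. For $Y\subseteq X$, we regard $I_Y$ and $\Sym(Y)$ as subsets of $I_X$, and $1_Y$ is the identity on $Y$.

For $U\subseteq I_X$ define
\begin{align*}
U^\downarrow&=\set{f\in I_X}{f\subseteq u\text{ for some }u\in U},\\
U^*&=\set{f\in I_X}{f\setminus u\text{ is small for some }u\in U},\\
U^\sharp&=\set{f\in I_X}{f\subseteq u_1\cup\dots\cup u_n\text{ for some }n\text{ and }u_1,\dots,u_n\in U}.
\end{align*}
If $U$ is an (inverse) subsemigroup, then so is each of these sets. We call $U$ \emph{down-closed} if $U^\downarrow=U$. A submonoid is down-closed exactly when it contains all the idempotents $1_Y$.

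The next lemma also follows from \cite[Corollary 4.4]{HP}.

\begin{lemma}\label{lem:down}
Every maximal (inverse) subsemigroup $M$ of $I_X$ is a down-closed submonoid.
\end{lemma}
\begin{proof}
If $1_X\notin M$, then $M\cup\{1_X\}=I_X$, and $M$ contains a transposition but not its square. So $1_X\in M$. If $M^\downarrow\neq M$, then $M^\downarrow=I_X$, and so $M$ contains all total and all surjective elements. Let $f\in I_X$, and let $t$ be total with image a moiety $Y$. Extend $t^{-1}f$ to a surjective $v$, using only points outside $Y$. Then $f=tv\in M$. Hence $M=I_X$, a contradiction.
\end{proof}

\subsection{Full and elastic monoids}

A submonoid $U$ of $I_X$ is \emph{full} if $I_Y\subseteq U$ for some moiety $Y$. It is \emph{elastic} if every moiety contains both the image of a total element of $U$ and the domain of a surjective element of $U$. Part (i) of the next lemma is the idea behind \cite[Theorem 2.7]{HP}. Part (ii) is a standard diagonal argument; compare \cite{MN}.

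\begin{lemma}\label{lem:basic}
Let $U$ be a down-closed submonoid of $I_X$.
\begin{enumerate}[\normalfont(i)]
\item If $U$ is full and elastic, then $U=I_X$.
\item If $U^*=I_X$, then $U$ is full.
\item If $\Sym(Y)\subseteq U$ for some large $Y$, then $U$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $I_Y\subseteq U$. Take a total $t\in U$ and a surjective $v\in U$ with $\im t,\dom v\subseteq Y$. Then $f=t(t^{-1}fv^{-1})v\in U$ for all $f\in I_X$.

(ii) Partition $X$ into moieties $Y_\alpha$, $\alpha<\kappa$. If $U$ is not full, choose $f_\alpha\in I_{Y_\alpha}\setminus U$. Then $\bigcup_\alpha f_\alpha\notin U^*$.

(iii) If $Y'$ is a moiety of $Y$, then each element of $I_{Y'}$ extends to a permutation of $Y$.
\end{proof}

In particular, a group $G\leq\Sym(X)$ is full on a moiety if and only if $G^\downarrow$ is full. We say that $G\subseteq\Sym(X)$ is \emph{transitive on moieties} if any moiety can be mapped onto any other by an element of $G$. The following fact is known; compare \cite{Berg,MN}.

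\begin{lemma}\label{lem:group}
If a group $G\leq\Sym(X)$ is full on a moiety and transitive on moieties, then $G=\Sym(X)$.
\end{lemma}
\begin{proof}
Every bijection between moieties extends to an element of $G$. Let $B$ be a moiety, and split its complement into moieties $A$ and $C$. By Ore's theorem \cite{Ore}, each element of $\Sym(B)$ is a commutator $[x,y]$ in $\Sym(B)$. Choose $g,h\in G$ extending $x\cup1_A$ and $y\cup1_C$. Then $[g,h]=[x,y]\cup 1_{A\cup C}$. So $G$ contains every permutation that fixes a moiety pointwise. Any $a\in\Sym(X)$ agrees with some $g\in G$ on a moiety, and then $ag^{-1}\in G$.
\end{proof}

\section{Full maximal subsemigroups}\label{sec:full}

In this section we classify the full maximal (inverse) subsemigroups of $I_X$. Let $\U$ be an upward closed family of subsets of $X$ that contains $X$ and omits at least one moiety. We call $\U$ \emph{self-similar} if for each $A\in\U$ there is an injection $t\colon X\to A$ such that
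\[B\in\U\implies Bt\in\U\qquad\text{for all }B\subseteq X.\]
We call $\U$ \emph{strongly self-similar} if $t$ can always be chosen so that the converse implication holds too. In the notation of \eqref{eq:MU}, these conditions on $t$ say that $t\in M_\U$ and $t\in N_\U$, respectively. Every member of a self-similar family is large.

\begin{theorem}\label{thm:full}
Let $X$ be an infinite set. Every maximal (inverse) subsemigroup of $I_X$ is either full or elastic, and not both. Moreover:
\begin{enumerate}[\normalfont(i)]
\item The full maximal subsemigroups are the semigroups $M_\U$ and $M_\U^{-1}$ with $\U$ self-similar. The family $\U$ is determined by $M_\U$.
\item The full maximal inverse subsemigroups are the semigroups $N_\U$ with $\U$ strongly self-similar. The family $\U$ is determined by $N_\U$.
\item If $G\leq\Sym(X)$ is full on a moiety, then the maximal (inverse) subsemigroups containing $G$ are exactly those in {\normalfont(i)} and {\normalfont(ii)} for which $\U$ is $G$-invariant.
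\end{enumerate}
\end{theorem}

For a submonoid $U$ of $I_X$, let
\[\T(U)=\set{A\subseteq X}{\im t\subseteq A\text{ for some total }t\in U}.\]

\begin{lemma}\label{lem:T}
If $U$ is a submonoid of $I_X$ and $\U=\T(U)$, then $U\subseteq M_\U$. If $\U$ omits a moiety, then $\U$ is self-similar, and it is strongly self-similar when $U$ is inverse.
\end{lemma}
\begin{proof}
Let $f\in U$, and let $t\in U$ be total with $\im t\subseteq A\subseteq\dom f$. Then $tf\in U$ is total with image in $Af$. So $U\subseteq M_\U$, and $U\subseteq N_\U$ if $U$ is inverse. The total elements of $U$ therefore witness self-similarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $\U$ be self-similar and let $Y$ be a moiety outside $\U$. It is immediate from \eqref{eq:MU} that $M_\U$ is a submonoid, and that it contains every $f$ with $\dom f\notin\U$. Hence $N_\U$ is an inverse submonoid containing $I_B$ for all $B\notin\U$. Both are full. Both are proper, since they contain no bijection $X\to Y$.

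Let $g\notin M_\U$. There is $A\in\U$ with $A\subseteq\dom g$ and $Ag\notin\U$. Choose a total $t\in M_\U$ with $\im t\subseteq A$, and put $h=tg$. Then $h$ is total and $\im h\notin\U$. For any $f\in I_X$ we have
\[f=h\,(h^{-1}f)\qquad\text{and}\qquad h^{-1}f\in M_\U.\]
So $M_\U\cup\{g\}$ generates $I_X$. Thus $M_\U$ is maximal, and so is $M_\U^{-1}$.

Suppose that $\U$ is strongly self-similar and $g\notin N_\U$. Inverting $g$ if necessary, we may assume that $g\notin M_\U$. Define $h$ as before, with $t\in N_\U$. Now
\[f=h\,(h^{-1}fh)\,h^{-1}\qquad\text{and}\qquad h^{-1}fh\in I_{\im h}\subseteq N_\U,\]
so $N_\U$ is a maximal inverse subsemigroup. The family is recovered as $\T(M_\U)$ in case (i), and as $\T(N_\U)$ in case (ii).

Conversely, let $M$ be a maximal subsemigroup that is not elastic. Then $\T(M)$ or $\T(M^{-1})$ omits a moiety. Calling this family $\U$, Lemma \ref{lem:T} and maximality give $M=M_\U$ or $M^{-1}=M_\U$. In the same way, a maximal inverse subsemigroup $M$ that is not elastic equals $N_{\T(M)}$. By Lemmas \ref{lem:down} and \ref{lem:basic}(i), an elastic maximal (inverse) subsemigroup is not full. This proves the dichotomy and parts (i) and (ii).

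In (iii), a maximal (inverse) subsemigroup containing $G$ contains $G^\downarrow$, and so it is full. A group of permutations lies in $M_\U$, $M_\U^{-1}$, or $N_\U$ exactly when it preserves $\U$.
\end{proof}

Let $Z\subseteq X$ be infinite. A cardinal $\mu$ is \emph{admissible for $Z$} if $\mu=1$ or $\aleph_0\leq\mu\leq|Z|^+$. For such $\mu$, put
\[\C_\mu(Z)=\set{A\subseteq X}{|A\cap Z|=|Z|\text{ and }|Z\setminus A|<\mu}.\]
The semigroups called $S_\mu$, $P_{\Gamma,\mu}$, $V_{\mathcal F,\mu}$, and $A_{\mathcal P}$ in \cite{HP} are the semigroups $M_\U$ for the respective families
\[\C_\mu(X),\qquad\set{A\in\C_\mu(X)}{\Gamma\subseteq A},\qquad\C_\mu(X)\cap\mathcal F,\qquad\bigcap_{\Sigma\in\mathcal P}\C_{\kappa^+}(\Sigma).\]
We keep the notation $S_\mu=M_{\C_\mu(X)}$ for admissible $\mu\leq\kappa$. These families $\C_\mu(X)$ are strongly self-similar, as any bijection from $X$ onto a member shows.

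\section{Stabilisers of subsets and partitions}

In this section we make Theorem \ref{thm:full}(iii) explicit for two kinds of group, both of which are plainly full on a moiety.

\begin{theorem}\label{thm:subset}
Let $X$ be the disjoint union of $\Sigma_0$ and $\Sigma_1$, where $\aleph_0\leq\lambda=|\Sigma_0|\leq|\Sigma_1|$. Let $G$ be the setwise stabiliser of $\Sigma_0$. The $G$-invariant self-similar families are:
\begin{enumerate}[\normalfont(i)]
\item $\C_\mu(X)$, for admissible $\mu\leq\kappa$;
\item $\C_\nu(\Sigma_0)\cap\C_\mu(\Sigma_1)$, for $\nu$ admissible for $\Sigma_0$ and $\mu$ admissible for $\Sigma_1$;
\item $\C_{\kappa^+}(\Sigma_0)$ and $\C_{\kappa^+}(\Sigma_1)$, if $\lambda=\kappa$.
\end{enumerate}
The strongly self-similar ones are those in {\normalfont(i)} and {\normalfont(ii)}.
\end{theorem}

\begin{theorem}\label{thm:blocks}
Let $G$ be the stabiliser of a partition of $X$ into blocks of finite size $k\geq2$, and let $\B$ be the family of sets containing $\kappa$ blocks. The maximal subsemigroups of $I_X$ containing $G$ but not $\Sym(X)$ are $M_\B$ and $M_\B^{-1}$. The only such maximal inverse subsemigroup is $N_\B$.
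\end{theorem}

For a self-similar family $\U$, a \emph{$\U$-map} is a total element of $M_\U$. Part (ii) of the next lemma recovers \cite[Theorem 3.1]{HP}.

\begin{lemma}\label{lem:mu}
Let $\U$ be self-similar.
\begin{enumerate}[\normalfont(i)]
\item For some $\mu$ admissible for $X$, the cardinals $|X\setminus A|$ with $A\in\U$ are exactly those below $\mu$.
\item Suppose that $\U$ is $\Sym(X)$-invariant or, more generally, that it contains no moiety and is invariant under permutations of small support. Then $\U=\C_\mu(X)$ and $\mu\leq\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cardinals in (i) form an initial segment. If $A,B\in\U$ and $t$ is a $\U$-map into $A$, then $|X\setminus Bt|\geq|X\setminus A|+|X\setminus B|$. So the segment is closed under addition, which gives (i). In (ii), all members have small complement, and membership depends only on the size of the complement.
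\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subset}]
For a member $A$ of a family in (ii), a union of bijections $\Sigma_i\to A\cap\Sigma_i$ witnesses strong self-similarity. For $A\in\C_{\kappa^+}(\Sigma_i)$, any injection $X\to A\cap\Sigma_i$ witnesses self-similarity. Every injection $X\to\Sigma_i$ sends the non-member $\Sigma_{1-i}$ to a member, so the families in (iii) are not strongly self-similar.

Let $\U$ be $G$-invariant and self-similar. Write $\delta(A)=(|\Sigma_0\setminus A|,|\Sigma_1\setminus A|)$, and call $A$ \emph{broad} if $|A\cap\Sigma_i|=|\Sigma_i|$ for both $i$. If $B$ is broad and $\delta(B)\leq\delta(A)$ in both coordinates, then some element of $G$ maps $A$ into $B$. Hence
\begin{equation}\label{eq:broad}
A\in\U,\quad B\text{ broad},\quad\delta(B)\leq\delta(A)\quad\implies\quad B\in\U.
\end{equation}

\emph{Case 1: every member of $\U$ is broad.} Let $A\in\U$, and let $t$ be a $\U$-map into $A$. We may assume that $|\Sigma_it\cap\Sigma_i|=|\Sigma_i|$ for both $i$. Indeed, if this fails, then $|\Sigma_0t\cap\Sigma_1|=|\Sigma_1t\cap\Sigma_0|=\lambda$, because $\im t$ is broad. We then choose $g\in G$ that sends, for both $i$, some $\lambda$ points of $\Sigma_it\cap\Sigma_{1-i}$ into $\Sigma_it^{-1}$, and we replace $t$ by $tgt$.

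Given $A'\in\U$, choose a broad $B$ with $\delta(B)=\delta(A')$ and $(\Sigma_i\setminus B)t\subseteq\Sigma_i$ for both $i$. Then $Bt\in\U$ and $\delta(Bt)\geq\delta(A)+\delta(A')$. So the set of values of $\delta$ on $\U$ is closed downwards and under addition. It therefore equals $\set{(\alpha,\beta)}{\alpha<\nu,\ \beta<\mu}$ for admissible $\nu$ and $\mu$. By \eqref{eq:broad}, $\U$ is as in (ii).

\emph{Case 2: some $A\in\U$ is not broad.} Since $A$ is large, we may assume that $|A\cap\Sigma_0|<\lambda$, exchanging $\Sigma_0$ and $\Sigma_1$ if necessary when $\lambda=\kappa$. Let $t$ be a $\U$-map into $A$ and put $Z=\Sigma_0t^{-1}$, so that $|Z|<\lambda$. Let $C$ be a moiety of $\Sigma_0$. By \eqref{eq:broad}, $X\setminus C\in\U$. As $\delta((X\setminus C)t)\geq(\lambda,\lambda)$, a second use of \eqref{eq:broad} gives $X\setminus(C\cup Z)\in\U$. The image $A'$ of this set under $t$ is a member of $\U$ with $A'\subseteq\Sigma_1$ and $|\Sigma_1\setminus A'|\geq\lambda$.

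If $\lambda=\kappa$, it follows that $\C_{\kappa^+}(\Sigma_1)\subseteq\U$. Were there a further member, the same argument would give $\C_{\kappa^+}(\Sigma_0)\subseteq\U$, and $\U$ would contain every moiety. So $\U$ is as in (iii).

If $\lambda<\kappa$, let $s$ be a $\U$-map into $\Sigma_1$. For $B\in\U$ and $a\in\Sym(X)$, the set $Ba\cap\Sigma_1$ is large and $|\Sigma_1\setminus Ba|\leq|X\setminus B|\leq|\Sigma_1\setminus Bs|$. So some element of $G$ maps $Bs$ into $Ba$. Thus $\U$ is $\Sym(X)$-invariant, and Lemma \ref{lem:mu} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Injections sending blocks onto blocks show that $\B$ is strongly self-similar. It is not $\Sym(X)$-invariant. Let $\U$ be $G$-invariant and self-similar, with $\mu$ as in Lemma \ref{lem:mu}(i). By Theorem \ref{thm:full}, it suffices to show that $\U$ is $\C_\mu(X)$ or $\B$.

Call a set \emph{scattered} if it misses $\kappa$ blocks and meets every block at most once. Scattered sets of equal size lie in one $G$-orbit, and a set of size $k\lambda$ has a scattered subset of size $\lambda$. Hence $X\setminus B\in\U$ for every scattered $B$ with $|B|<\mu$.

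We show by induction on $j\leq k$ that, for every $\lambda<\mu$, some member of $\U$ lacks at least $j$ points in each of $\lambda$ blocks. The case $j=0$ is trivial. For the step, take a $\U$-map $t$ whose image lacks at least $j$ points in each of $2k\lambda$ blocks. If $\lambda$ of these blocks miss $\im t$, we are done. Otherwise choose one point of $\im t$ in each of $k\lambda$ of them. Their preimages include a scattered set $B$ of size $\lambda$, and $(X\setminus B)t$ is as required.

The case $j=k$ and $G$-invariance give $\B\cap\C_\mu(X)\subseteq\U$. So $\U=\C_\mu(X)$ if $\mu\leq\kappa$, and $\B\subseteq\U$ if $\mu=\kappa^+$.

Suppose that $\B\subsetneq\U$. Take a $\U$-map whose image contains fewer than $\kappa$ blocks, and apply it to the complement of the preimage of these blocks. This gives a member containing no block. Let $j<k$ be least such that some member meets every block in at most $j$ points, and let $t$ be a $\U$-map into such a member. Choose blocks $P_\alpha$, $\alpha<\kappa$, so that no block meets two of the sets $P_\alpha t$. Applying $t$ to the union of half of the $P_\alpha$ gives a member that misses $\kappa$ blocks and meets each block in at most $j$ points. So $\U$ contains every set that meets $\kappa$ blocks in at least $j$ points.

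Since $\U$ omits a moiety, $j\geq2$. Since $j<k$, there are $j$-element sets $Q_\alpha\subseteq P_\alpha$ such that $Q_\alpha t$ is not contained in a block. Then $(\bigcup_\alpha Q_\alpha)t\in\U$ meets every block in fewer than $j$ points, a contradiction.
\end{proof}

\section{Elastic maximal subsemigroups}

If $M$ is a maximal (inverse) subsemigroup, then $M^\sharp$ is either $M$ or $I_X$. In this section we reduce the elastic $M$ of the first kind to $\Sym(X)$. A submonoid $G$ of $\Sym(X)$ is \emph{piecewise closed} if $G^\sharp\cap\Sym(X)=G$.

\begin{theorem}\label{thm:elastic}
Let $X$ be an infinite set.
\begin{enumerate}[\normalfont(i)]
\item Let $M$ be an elastic maximal (inverse) subsemigroup with $M^\sharp\neq I_X$, and let $G=M\cap\Sym(X)$. Then $M=G^\sharp$ and $G$ is transitive on moieties. In the semigroup case, $G$ is maximal among the proper piecewise closed submonoids of $\Sym(X)$. In the inverse case, $G$ is a maximal subgroup.
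\item Let $G$ be a maximal subgroup that is transitive on moieties, with $G^\sharp\neq I_X$. Then $G^\sharp$ is elastic, and it is the unique maximal inverse subsemigroup containing $G$ but not $\Sym(X)$. If $G$ is also a maximal subsemigroup of $\Sym(X)$, then $G^\sharp$ is the unique maximal subsemigroup of $I_X$ containing $G$ but not $\Sym(X)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:SB}
Let $U=U^\sharp$ be an elastic submonoid and let $G=U\cap\Sym(X)$. Then $U$ contains a bijection between any two large sets. Each $f\in U$ with $X\setminus\dom f$ and $X\setminus\im f$ large extends to an element of $G$. Moreover, $G$ is transitive on moieties and $U=G^\sharp$.
\end{lemma}
\begin{proof}
Let $A$ be large and let $t\in U$ be total with $\im t\subseteq A$. As in the Schr\"oder--Bernstein theorem, put $Z=\bigcup_{n\geq0}(X\setminus A)t^n$. Then $t|_Z\cup1_{X\setminus Z}\in U$ is a bijection $X\to A$. The same argument for $U^{-1}$ gives a bijection $A\to X$ in $U$. This proves the first assertion. For the second, add to $f$ a bijection in $U$ between the two complements. Transitivity on moieties follows. Finally, every element of $U$ is a union of two elements as in the second assertion.
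\end{proof}

In particular, $\Sym(X)^\sharp=I_X$. Note also that if $G$ is a submonoid transitive on moieties, then $G^\sharp$ contains a bijection between any two large sets, as one sees by splitting both into halves. So $G^\sharp$ is elastic.

\begin{proof}[Proof of Theorem \ref{thm:elastic}]
(i) We have $M=M^\sharp$, so Lemma \ref{lem:SB} applies, and $G$ is proper and piecewise closed. In the semigroup case, let $H\supsetneq G$ be a piecewise closed submonoid. Then $H^\sharp\supsetneq M$, so $H^\sharp=I_X$ and $H=\Sym(X)$.

In the inverse case, let $a\in\Sym(X)\setminus G$ and let $H$ be the group generated by $G$ and $a$. Any permutation $b$ is a product of elements of $M\cup\{a,a^{-1}\}$. Each initial part of this product is total, and so maps a given moiety $Y$ onto a moiety. By Lemma \ref{lem:SB}, each factor from $M$ agrees with an element of $G$ on the moiety to which it is applied. So $b|_Y\in H^\downarrow$. By Lemma \ref{lem:group}, $H=\Sym(X)$.

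(ii) The group $G^\sharp\cap\Sym(X)$ is proper, so it equals $G$. By Lemma \ref{lem:basic}, the elastic inverse monoid $(G^\sharp)^*$ is proper and does not contain $\Sym(X)$. Its group of units is therefore $G$ too. So $G$ contains all permutations of small support, and $G^\sharp$ contains all small elements of $I_X$.

We claim that $G^\sharp$ is the only elastic down-closed submonoid $U$ with $U\cap\Sym(X)=G$. Such a $U$ contains a total $t$ whose image $A$ is a moiety. By transitivity on moieties, it also contains a bijection $v\colon A\to X$. Take a bijection $u\colon X\to A$ in $G^\sharp$. By Lemma \ref{lem:SB},
\begin{equation}\label{eq:conj}
u^{-1}G^\sharp u\subseteq G^\downarrow\subseteq U.
\end{equation}
The permutations $b=tu^{-1}$ and $c=uv$ thus satisfy $bGc=t(u^{-1}Gu)v\subseteq G$. Hence $bc\in G$ and $bGb^{-1}\subseteq G$. By maximality, $b$ normalises $G$. Proper normal subgroups of $\Sym(X)$ consist of permutations of small support \cite{Baer}, so $G$ is its own normaliser. Therefore $b,c\in G$, and $u=b^{-1}t$ and $u^{-1}=vc^{-1}$ lie in $U$. Now \eqref{eq:conj} gives $G^\sharp\subseteq U$.

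If $p\in U$ is large, choose bijections $w\colon X\to\dom p$ and $w'\colon\im p\to X$ in $G^\sharp$. Then $wpw'\in G$, and so $p\in G^\sharp$. This proves the claim.

By Lemma \ref{lem:basic}, a proper elastic down-closed inverse submonoid containing $G$ has group of units $G$. So $G^\sharp$ is a maximal inverse subsemigroup, and it is the only elastic one containing $G$. The same holds without the word ``inverse'' if $G$ is a maximal subsemigroup of $\Sym(X)$. Finally, a $G$-invariant self-similar family contains no moiety. By Lemma \ref{lem:mu}, the full maximal (inverse) subsemigroups containing $G$ all contain $\Sym(X)$.
\end{proof}

\section{Analytic subsemigroups and subgroups}\label{sec:analytic}

In this section $X=\N$. Identify $f\in I_\N$ with the pair $(f,f^{-1})$ of functions from $\N$ to the discrete space $\N\cup\{\infty\}$, where $\infty$ stands for ``undefined''. This makes $I_\N$ a Polish space on which composition and inversion are continuous; see \cite{EJMMMP}. A set is \emph{analytic} if it is a continuous image of a Borel set. If $U$ is analytic, then so are $U^\downarrow$, $U^\sharp$, and the semigroup generated by $U$.

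\begin{theorem}\label{thm:analytic}
The analytic maximal (inverse) subsemigroups of $I_\N$ that do not appear in Theorem \ref{thm:full}{\normalfont(i)--(ii)} are precisely the monoids $G^\sharp$, where $G\subseteq\Sym(\N)$ is analytic, is transitive on moieties, and
\begin{enumerate}[\normalfont(i)]
\item in the inverse case, is a maximal subgroup;
\item in the semigroup case, is maximal among the proper piecewise closed submonoids.
\end{enumerate}
In both cases $G=G^\sharp\cap\Sym(\N)$.
\end{theorem}

\begin{theorem}\label{thm:groups}
Let $G$ be an analytic maximal subgroup of $\Sym(\N)$. Exactly one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item $G$ is full on a moiety. The maximal (inverse) subsemigroups containing $G$ are then given by Theorem \ref{thm:full}{\normalfont(iii)}.
\item $G$ is transitive on moieties. The maximal inverse subsemigroups containing $G$ are then $S_1\cap S_1^{-1}$, $S_{\aleph_0}\cap S_{\aleph_0}^{-1}$, and $G^\sharp$.
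\end{enumerate}
\end{theorem}

Both theorems rest on the following result.

\begin{proposition}\label{prop:key}
If $U$ is an analytic down-closed submonoid of $I_\N$ and $U^\sharp=I_\N$, then $U$ is full.
\end{proposition}

We use four standard facts, all in \cite{Kec}.
\begin{itemize}
\item Analytic sets have the Baire property.
\item A Baire measurable map between Polish spaces is continuous on a dense $G_\delta$ set.
\item An analytic relation between Polish spaces, all of whose sections are non-empty, contains the graph of a Baire measurable function (Jankov--von Neumann).
\item If $\mathcal A$ is an analytic family of infinite subsets of $\N$, then there is an infinite $H$ such that either all or none of the infinite subsets of $H$ lie in $\mathcal A$ (Silver).
\end{itemize}

For $A,B\subseteq\N$, write $A<B$ if every point of $A$ is less than every point of $B$. The \emph{pattern} of a finite $\sigma\in I_\N$ is the permutation obtained by numbering its domain and image in increasing order. We call $f\in I_\N$ \emph{universal} if every finite permutation is the pattern of a restriction of $f$.

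\begin{lemma}\label{lem:universal}
If a universal element of $I_\N$ is a union $f\cup g$, then $f$ or $g$ is universal. In particular, a universal map contains every pattern with domain and image beyond any given bound.
\end{lemma}
\begin{proof}
Suppose that $f$ avoids $\pi$ and $g$ avoids $\pi'$. Form a pattern by replacing each point of $\pi$ with a block having pattern $\pi'$. In a copy of this pattern in $f\cup g$, each block contains a pair from $f$. These pairs form a copy of $\pi$, a contradiction. The last assertion follows because finite maps are not universal.
\end{proof}

The next proof adapts Talagrand's argument for meagre filters \cite{Tal}. The factorisation of a permutation used in it is from \cite{BS}.

\begin{lemma}\label{lem:blocks}
Let $U$ be an analytic down-closed submonoid that is not full, and let $Z\subseteq\N$ be infinite. There are finite non-empty sets $F_0<F_1<\cdots$ in $Z$ and maps $\sigma_n\in I_{F_n}$, with $0<|\sigma_0|<|\sigma_1|<\cdots$, such that no union of infinitely many $\sigma_n$ lies in $U$.
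\end{lemma}
\begin{proof}
Passing to $U\cap I_Z$, we may assume that $Z=\N$. For $\sigma\in I_{[0,m)}$ put $[\sigma,m]=\set{\sigma\cup f}{f\in I_{[m,\infty)}}$. These sets are open, and every non-empty open set contains one. By the Baire property, there are dense open sets $D_0\supseteq D_1\supseteq\cdots$, with intersection $D$, and a set $[\sigma,m]$ such that
\[D\cap U=\emptyset\qquad\text{or}\qquad D\cap[\sigma,m]\subseteq U.\]

Choose $m=y_0<y_1<\cdots$ and partial bijections $\tau_n$ of the open intervals $(y_n,y_{n+1})$ so that
\[[\rho\cup\tau_n,y_{n+1}]\subseteq D_n\qquad\text{for all }\rho\in I_{[0,y_n]}.\]
This is possible because there are only finitely many $\rho$, and we can extend $\tau_n$ for each in turn.

Suppose that $D\cap[\sigma,m]\subseteq U$, and let $Y=\set{y_n}{n\in\N}$. Call $b\in\Sym(Y)$ \emph{local} if it preserves infinitely many of the sets $Y_n=\{y_0,\dots,y_n\}$. For such $b$ we have $\sigma\cup b\cup\bigcup_n\tau_n\in D\cap[\sigma,m]$, and so $b\in U$.

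Every $a\in\Sym(Y)$ is a product of two local permutations. To see this, choose $n_0<n_1<\cdots$ with $Y_{n_i}a^{\pm1}\subseteq Y_{n_{i+1}}$. Let $g$ be an involution which, for each odd $i$, exchanges the points that $a$ moves out of $Y_{n_i}$ with those that $a$ moves into $Y_{n_i}$, and which fixes all other points. Then $g$ preserves $Y_{n_i}$ for even $i$, and $ga$ preserves it for odd $i$. Hence $\Sym(Y)\subseteq U$, contrary to Lemma \ref{lem:basic}(iii).

So $D\cap U=\emptyset$, and no union of infinitely many $\tau_n$ lies in $U$. As $\emptyset\in U$, only finitely many $\tau_n$ are empty. Take the $\sigma_n$ to be unions of suitable runs of consecutive $\tau_j$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $V\subseteq I_\N$ be analytic and down-closed with $V^\sharp=I_\N$, and let $H\subseteq\N$ be infinite. There is an infinite set $Z$ with the following property. For all finite non-empty sets $F_0<F_1<\cdots$ in $Z$ and all $k_0,k_1,\ldots\in\N$, there is $t\in V$ with $\im t\subseteq H$ such that
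\[F_n\subseteq\dom t\quad\text{and}\quad\min(F_nt)\geq k_n\qquad\text{for infinitely many }n.\]
\end{lemma}
\begin{proof}
Let $E$ be the Polish space of strictly increasing maps $\N\to H$. For a finite increasing sequence $s$ in $H$, let $[s]$ be the set of its extensions in $E$. For each $e\in E$ there is a bounded colouring $c_e\colon\N\to\N$ such that the restriction of $e$ to each colour class lies in $V$. By the Jankov--von Neumann theorem, we may take $e\mapsto c_e$ to be Baire measurable. There are then $s_0$, $r\in\N$, and a dense $G_\delta$ subset $\Omega$ of $[s_0]$ on which $e\mapsto c_e$ is continuous and all colours are less than $r$.

For each $s\supseteq s_0$, choose a sequence of maps $e_{s,j}\in\Omega\cap[s]$ whose first terms after $s$ tend to infinity with $j$. By compactness, we may assume that their colourings converge pointwise to a colouring $c^s$. Fix a non-principal ultrafilter on $\N$. Let $Z_s$ be the colour class of $c^s$ in the ultrafilter, and let $i_s$ be its colour. As there are finitely many colours, there are $i$ and $s_1\supseteq s_0$ such that every extension of $s_1$ has an extension $s$ with $i_s=i$. Choose an infinite $Z$ such that $Z\setminus Z_s$ is finite for all $s$.

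Given $(F_n)$ and $(k_n)$, let $O_m$ consist of those $e\in\Omega\cap[s_1]$ such that, for some $n\geq m$, the colouring $c_e$ is constantly $i$ on $F_n$ and $\min(F_ne)\geq k_n$. This set is open in $\Omega\cap[s_1]$. It is also dense. Indeed, given $s\supseteq s_1$ with $i_s=i$, choose $n\geq m$ such that $F_n$ lies in $Z_s$ and beyond the domain of $s$. Then $e_{s,j}\in O_m$ for large $j$.

By the Baire category theorem, some $e$ lies in every $O_m$. Let $t$ be the restriction of $e$ to the points of colour $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose that $U$ is not full, and put $V=U\cap U^{-1}$. Taking common refinements of finite decompositions shows that $V^\sharp=I_\N$.

Split any infinite $B\subseteq\N$ into consecutive pieces $L_1<R_1<L_2<R_2<\cdots$ with $|L_k|=|R_k|=k$. Let $e_B$ be the union of the increasing bijections $L_k\to R_k$. Since $e_B$ is a finite union of elements of $V$, one of these contains arbitrarily many pairs from single pieces. So $e_{B'}\in V$ for some infinite $B'\subseteq B$. By Silver's theorem there is an infinite $H$ such that
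\begin{equation}\label{eq:silver}
e_B\in V\qquad\text{for all infinite }B\subseteq H.
\end{equation}
A universal element of $I_H$ is a finite union of elements of $U$. By Lemma \ref{lem:universal}, there is a universal $p\in U\cap I_H$.

Take $Z$ from Lemma \ref{lem:move}, and then $F_n$ and $\sigma_n$ from Lemma \ref{lem:blocks}. Put $\ell_n=|\sigma_n|$, and choose $k_n$ with at least $2\ell_n^2$ elements of $H$ below it. Let $t\in V$ be given by Lemma \ref{lem:move}. For the infinitely many $n$ in its conclusion, put $\rho_n=t^{-1}\sigma_nt$.

Among these $n$, choose recursively $n_1<n_2<\cdots$, together with restrictions $\pi_i$ of $p$ having the same pattern as $\rho_{n_i}$, so that
\[F_{n_i}t<\dom\pi_i\cup\im\pi_i<\{\ell_{n_{i+1}}^2\}.\]
At least $\ell_{n_{i+1}}^2$ elements of $H$ then lie between $\dom\pi_i\cup\im\pi_i$ and $F_{n_{i+1}}t$. At least $\ell_{n_1}^2$ lie below $F_{n_1}t$.

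Let $f$ be the union of the increasing bijections $\dom\rho_{n_i}\to\dom\pi_i$. Then $f\subseteq e_B$ for some $B\subseteq H$. Indeed, for $k=\ell_{n_i}$ take $L_k=\dom\rho_{n_i}$ and $R_k=\dom\pi_i$. The other pieces fit into the gaps, because $2(1+\dots+(\ell-1))\leq\ell^2$. So $f\in V$ by \eqref{eq:silver}. Likewise the union $g$ of the increasing bijections $\im\rho_{n_i}\to\im\pi_i$ lies in $V$. But now
\[\bigcup_i\sigma_{n_i}=t\,fpg^{-1}\,t^{-1}\in U,\]
contradicting Lemma \ref{lem:blocks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
If $M$ is an analytic elastic maximal (inverse) subsemigroup, then $M^\sharp\neq I_\N$ by Proposition \ref{prop:key}. So Theorem \ref{thm:elastic}(i) applies.

Conversely, let $G$ be as in (i). By Lemma \ref{lem:group}, $G^\downarrow$ is not full, and so $G^\sharp\neq I_\N$ by Proposition \ref{prop:key}. Now apply Theorem \ref{thm:elastic}(ii).

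Let $G$ be as in (ii). Then $G^\sharp$ is proper and elastic. For $f\notin G^\sharp$, let $U$ be the monoid generated by $G^\sharp$ and $f$. It is analytic, elastic, and down-closed. The monoid $K=U^\sharp\cap\Sym(\N)$ is piecewise closed, and $K^\sharp=U^\sharp$ by Lemma \ref{lem:SB}. So $K\supsetneq G$, whence $K=\Sym(\N)$ and $U^\sharp=I_\N$. Proposition \ref{prop:key} and Lemma \ref{lem:basic}(i) give $U=I_\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
The two cases exclude each other by Lemma \ref{lem:group}. Suppose that $G$ is not full on a moiety. By Proposition \ref{prop:key}, $G^\sharp\neq I_\N$, so $G^\sharp\cap\Sym(\N)=G$. By Lemma \ref{lem:SB}, Theorem \ref{thm:elastic}(ii), and Lemma \ref{lem:mu}, it suffices to show that $G^\sharp$ is elastic.

Every moiety $B$ has finitely many $G$-translates covering $\N$. Otherwise these translates generate an ideal of sets that contains $B$ but not its complement. The stabiliser of this ideal is a proper subgroup containing $G$, so it equals $G$. But it is full on $B$.

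Consequently, $G$ can map any point, and some infinite subset of any infinite set, into any moiety. Partition a given moiety $Y$ into moieties $Y_0,Y_1,\ldots$. Choose moieties $B_0\supseteq B_1\supseteq\cdots$ such that $G$ can map $B_k$ into $Y_k$, and a moiety $B$ with every $B\setminus B_k$ finite. Write $\N=Bg_0\cup\dots\cup Bg_{n-1}$ with $g_k\in G$. Then $\N$ is the union of the sets $B_kg_k$, for $k<n$, and finitely many points. Use elements of $G$ to map $B_kg_k$ into $Y_k$, and to map the remaining points into distinct sets $Y_j$ with $j\geq n$. Restricting these maps to disjoint domains gives a total element of $G^\sharp$ with image in $Y$. As $G^\sharp$ is inverse, it is elastic.
\end{proof}

\section{Two elastic examples}

\subsection{Pattern avoidance}

Let $\Av$ be the Borel set of elements of $I_\N$ that are not universal. The Marcus--Tardos theorem \cite{MT} states that, for each pattern $\pi$, there is $C$ such that at most $C^\ell$ permutations of length $\ell$ avoid $\pi$. It is known that pattern avoidance is preserved by composition; compare \cite{BGTT}. The new point below is maximality.

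\begin{theorem}\label{thm:pattern}
The set $G=\Av\cap\Sym(\N)$ is a group that is transitive on moieties, and $\Sym(\N)=G\cup GbG$ for every permutation $b\notin G$. Hence $G$ is a maximal subgroup and a maximal subsemigroup of $\Sym(\N)$. The unique maximal (inverse) subsemigroup of $I_\N$ containing $G$ but not $\Sym(\N)$ is $\Av$.
\end{theorem}
\begin{proof}
Every pattern in $fg$ is the product of a pattern in $f$ and a pattern in $g$. So if $f,g\in\Av$, then $fg$ has at most exponentially many patterns of each length, and $fg\in\Av$. Thus $\Av$ is a proper inverse submonoid. It is elastic, since it contains all increasing partial maps, and $\Av^\sharp=\Av$ by Lemma \ref{lem:universal}. By Lemma \ref{lem:SB}, $G$ is transitive on moieties and $\Av=G^\sharp$.

Let $a$ and $b$ be universal permutations. Choose $0=m_0<m_1<\cdots$ with $[0,m_i)a^{\pm1}\subseteq[0,m_{i+1})$, and let $a_i$ be the restriction of $a$ to $[m_i,m_{i+1})$. Then $\im a_i<\im a_{i+3}$. Choose $b_i\subseteq b$ with the same pattern as $a_i$, with $\dom b_i<\dom b_{i+1}$ and $\im b_i<\im b_{i+1}$. Let $u$ be the union of the increasing bijections $\dom a_i\to\dom b_i$, and let $v$ be the union of the increasing bijections $\im b_i\to\im a_i$. Then $u$ is increasing, $v$ is a union of three increasing maps, and $a=ubv$. By symmetry, $b=u'av'$ with $u',v'\in\Av$.

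The maps $u$ and $u'$ are total. So the Schr\"oder--Bernstein construction gives a permutation $g\subseteq u\cup u'^{-1}$. Put $h=b^{-1}g^{-1}a$. If $xg=xu$, then $(xgb)h=xa=(xgb)v$. If $xg=xu'^{-1}$, then $(xgb)h=xa=(xgb)v'^{-1}$. Hence $h\subseteq v\cup v'^{-1}$. So $g,h\in G$ and $a=gbh$. The last assertion follows from Theorem \ref{thm:elastic}(ii).
\end{proof}

\subsection{An example with only finitary units}

\begin{theorem}\label{thm:CH}
Assume the continuum hypothesis. Then $I_\N$ has an elastic maximal subsemigroup, and an elastic maximal inverse subsemigroup, whose permutations are exactly those of finite support.
\end{theorem}

Such a semigroup is not full, and its permutations are not transitive on moieties. So analyticity cannot be removed from Theorem \ref{thm:analytic} in ZFC.

Call an inverse submonoid of $I_\N$ \emph{tame} if each of its elements with cofinite domain and cofinite image moves only finitely many points.

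\begin{lemma}\label{lem:tame}
Let $V$ be countable and tame, and let $s,q\in\Sym(\N)$. Let $A\subseteq\N$ be such that $C_m=\set{x\in A}{(x,xs)\notin m}$ is infinite for all $m\in V$. Then there is a total $t$ with $\im t\subseteq A$ such that $V$, $t$, and $t'=q^{-1}ts$ generate a tame inverse monoid.
\end{lemma}
\begin{proof}
Let $W$ be the countable inverse monoid generated by $V\cup\{s,q\}$. Choose $B\subseteq A$ one point at a time, excluding finitely many points at each step, so that:
\begin{enumerate}[(a)]
\item $B\cap C_m$ is infinite for all $m\in V$;
\item for each $w\in W$, only finitely many $x\in B$ have $xw\in B\setminus\{x\}$;
\item $\dom w\setminus B$ is infinite for each infinite $w\in W$.
\end{enumerate}
Next choose an injection $t\colon\N\to B$ such that:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item for all $w_0,\dots,w_k\in W$ and $m\in V$, there are infinitely many $x$ for which $xw_0tw_1t\cdots w_kt$ is undefined or lies in $C_m$.
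\end{enumerate}
There are countably many requirements, and any finite part of $t$ can be extended to supply one more $x$ for a given requirement. To do so, take a new $x$ such that $xw_0$ is undefined or outside the current domain, and follow $x$ through the word. At each occurrence of $t$, assign an unused value in $B\cap C_m$ at which the next $w_i$ is undefined or has value outside the enlarged domain. Only finitely many values are excluded each time.

Write $f\approx g$ if $f$ and $g$ differ by finitely many pairs. This is a congruence on $I_\N$. By (b),
\begin{equation}\label{eq:cancel}
twt^{-1}\approx1_{\set{x}{xtw=xt}}\qquad\text{for all }w\in W.
\end{equation}
We claim that every $f$ with cofinite domain in the generated inverse monoid satisfies
\[f\approx m_0t_1m_1\cdots t_km_k\]
for some $k\geq0$, $m_i\in V$, and $t_i\in\{t,t'\}$.

We use induction on the length of a word for $f$, noting that initial subwords have cofinite domain too. The only case to consider is $f\approx hr^{-1}$, where $h$ has the displayed form and $r\in\{t,t'\}$. Then $\im h\setminus\im r$ is finite. As $\im r$ is contained in $B$ or $Bs$, (c) rules out $k=0$. Write $h=h't_km$.
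\begin{itemize}
\item If $t_k=r$, then $rmr^{-1}$ is equivalent to an idempotent by \eqref{eq:cancel}. Since $f$ has cofinite domain, $f\approx h'$.
\item If $t_k=t$ and $r=t'$, then $f\approx h'(tms^{-1}t^{-1})q$. By \eqref{eq:cancel}, $xh't$ is defined and outside $C_m$ for all but finitely many $x$. This contradicts (d).
\item If $t_k=t'$ and $r=t$, then $f\approx h'q^{-1}(tsmt^{-1})$. Now $xh'q^{-1}t$ is defined and outside $C_{m^{-1}}$ for all but finitely many $x$. This again contradicts (d).
\end{itemize}
The claim follows. If $\im f$ is also cofinite and $k\geq1$, then $m_k$ is infinite and $\dom m_k\setminus\im t_k$ is finite, contrary to (c). So $f\approx m_0\in V$, and $f$ moves finitely many points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
Starting from $\{1_\N\}$, build a chain of length $\omega_1$ of countable tame monoids, applying Lemma \ref{lem:tame} at successor steps and taking unions at limits. There are $\aleph_1$ tasks, of two kinds.

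For each pair of permutations $(s,q)$ where $s$ has infinite support, apply the lemma with $A=\N$. Its hypothesis holds by tameness, and it gives $t,t'$ with $q=tst'^{-1}$. For each infinite set $A$, choose $s$ by diagonalisation so that the hypothesis holds, and apply the lemma with $q=1_\N$.

Let $V$ be the union of the chain, and put $U=V^*$. Then $U$ is an elastic down-closed inverse monoid whose permutations are exactly those of finite support. For any other permutation $s$, the semigroup generated by $U$ and $s$ contains $\Sym(\N)$, and so equals $I_\N$ by Lemma \ref{lem:basic}. Fix one such $s$. By Zorn's lemma, there is an (inverse) subsemigroup containing $U$ that is maximal subject to omitting $s$. It has the required properties.
\end{proof}

\section{The full transformation semigroup}

The three parts of the next theorem answer Questions 1.1, 1.2, and 1.3 of \cite{EMP}, respectively.

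\begin{theorem}\label{thm:XX}
Let $X$ be an infinite set.
\begin{enumerate}[\normalfont(i)]
\item If $X$ is countable, then some maximal subsemigroup of $\Sym(X)$ is not of the form $M\cap\Sym(X)$ for any maximal subsemigroup $M$ of $X^X$.
\item Some maximal subsemigroup of $X^X$ contains no maximal subsemigroup of $\Sym(X)$.
\item Every maximal subsemigroup of $X^X$ contains a transposition.
\end{enumerate}
\end{theorem}

For an upward closed family $\U$ that contains $X$ and omits a moiety, the set
\[M'_\U=\set{f\in X^X}{Af\in\U\text{ whenever }A\in\U\text{ and }f|_A\text{ is injective}}\]
is a proper submonoid of $X^X$. A \emph{transversal} of $f\in X^X$ is a set meeting each non-empty fibre once. The \emph{collapse} of $f$ is the size of the complement of a transversal, and its \emph{defect} is $|X\setminus\im f|$.

\begin{proof}[Proof of Theorem \ref{thm:XX}]
(i) Let $G$ be the group of Theorem \ref{thm:pattern}, and suppose that $M$ is maximal with $M\cap\Sym(\N)=G$. Then $M$ lies in none of Gavrilov's five maximal subsemigroups above $\Sym(\N)$. By their description \cite[Theorem A]{EMP}, this means that $M$ contains:
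\begin{itemize}
\item a non-surjective injection $e$ and a non-injective surjection $e'$;
\item a map $h$ of finite collapse and infinite defect, and a map $h'$ of infinite collapse and finite defect;
\item a map $w$ with infinitely many infinite fibres.
\end{itemize}
For large $n$, there are permutations $a,a'$ of finite support such that $(\im e^n)a$ lies in a transversal of $h$, and $(\im h')a'$ contains a transversal of $e'^n$. So $f=e^nah\in M$ is injective with image a moiety, and $v=h'a'e'^n\in M$ is surjective with a transversal that is a moiety.

Let $Z$ be a moiety of points with infinite $w$-fibres, and let $g\in G$ map $Z$ onto this transversal. Then every fibre of $wgv$ is infinite. Given $b\in\Sym(\N)$, we can therefore choose an increasing map $g'$ from $\im f$ onto a moiety such that $fg'wgv=b$. By Lemma \ref{lem:SB}, $g'$ extends to an element of $G$. So $\Sym(\N)\subseteq M$, a contradiction.

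(ii) Split $X$ into moieties $\Sigma_0,\Sigma_1$, and let $\U=\C_1(\Sigma_0)\cap\C_{\kappa^+}(\Sigma_1)$. Let $g\notin M'_\U$. As in the proof of Theorem \ref{thm:full}, there is an injection $t\in M'_\U$ such that $h=tg$ is injective and $B=\im h\notin\U$.

Given $f\in X^X$, extend $h^{-1}f$ to a map $f'\in X^X$ that is constant off $B$. If $B\cap\Sigma_0\neq\emptyset$, let the constant be the value taken at a point of $B\cap\Sigma_0$. Either $\Sigma_0\not\subseteq B$ or $B\cap\Sigma_1$ is small, and in both cases $f'$ is injective on no member of $\U$. So $f'\in M'_\U$ and $f=hf'$. Hence $M'_\U$ is maximal.

The permutations in $M'_\U$ are those $a$ with $\Sigma_1a\subseteq\Sigma_1$. They form a proper subset of the proper subsemigroup $\set{a\in\Sym(X)}{\Sigma_1a\setminus\Sigma_1\text{ is small}}$.

(iii) Let $M$ be maximal. As in Lemma \ref{lem:down}, $1_X\in M$. Let $T$ be the monoid of injections that differ from an element of $M$ at finitely many points. The semigroup
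\[\set{f\in X^X}{tf\in T\text{ whenever }t\in T\text{ and }tf\text{ is injective}}\]
contains $M\cup T$, and all its injective elements lie in $T$. If it is proper, then it equals $M$ and we are done. So assume that $T$ contains all injections. The diagonal argument of Lemma \ref{lem:basic}(ii) gives a moiety on which every self-injection extends to an element of $M$. For a moiety $Y$ of that set, every element of $I_Y$ extends to an element of $M$.

Let $\U$ consist of the sets containing the image of an injection in $M$. Let $\V$ consist of the sets that some element of $M$ maps onto $X$. If $Y\in\U\cap\V$, then $M$ contains all injections. If $Y\notin\U$, then $M\subseteq M'_\U$, and so $M=M'_\U$. If $Y\notin\V$, then similarly
\[M=\set{f\in X^X}{A\in\V\text{ whenever }Af\in\V}.\]
It remains to find a transposition preserving the relevant family, $\U$ or $\V$.

Let $K$ be the intersection of that family, so that $x\notin K$ exactly when $X\setminus\{x\}$ is a member. If $|K|\geq2$, take a transposition of points of $K$. If $|K|\leq1$, we show that removing a point $x\notin K$ from a member $A$ leaves a member. Any transposition fixing $K$ will then do.

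For $\U$, let $t\in M$ be an injection into $A$. Then $K\subseteq\im t$ and $Kt^{-1}\subseteq K$, so $Kt=K$. Thus $X\setminus\{x\}t^{-1}\in\U$, and $t$ maps this set into $A\setminus\{x\}$.

For $\V$, let $f\in M$ satisfy $Af=X$. If $K=\{k\}$, then $(X\setminus\{k\})f$ is not in $\V$ and omits at most one point, so it equals $X\setminus\{k\}$. Hence $xf\notin K$, whether or not $K$ is empty. Therefore $(A\setminus\{x\})f\supseteq X\setminus\{xf\}\in\V$, and $A\setminus\{x\}\in\V$.
\end{proof}

\end{document}
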